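# Tensionless Strings: Ghosts, Null States and a No-Ghost Theorem at All Levels

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the Gupta-Bleuler equations of the tensionless string with perimeter action on every level and in every dimension $D\ge4$. Modulo null states, each excited level is a continuous spin representation built on an explicit space of $SL(2)$ singlets, and the sign of the norm is fixed by the number of oscillators. Savvidy's conjecture that all excited levels are null is false, already on the first level. In $D=13$ the number of ghosts on level $N$ grows as $\exp(4\pi\sqrt{7N/6})$, to leading order in the exponent. We then prove that the conjecture becomes true on all levels when one more Fourier mode $\Theta_{1,-r}$ of the classical constraint is imposed, and we find the smallest $r$ for which this happens. In $D=13$ it is $r=5$.

## 1. *Introduction*

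The tensionless string of [1,2] is defined by the perimeter action

$$S=\frac m\pi\int d^2\zeta\,\sqrt h\,\sqrt{(\Delta(h)X)^2}.$$

We set $m=1$. In conformal gauge the theory is described by $X^\mu$ and a unit space-like vector $\Pi^\mu$. Their oscillators $\beta_n,\alpha_n$ and their zero modes obey

$$[\alpha^\mu_n,\beta^\nu_l]=n\,\eta^{\mu\nu}\delta_{n+l,0},\qquad [e^\mu,\pi^\nu]=i\eta^{\mu\nu},\qquad \alpha_0=k,\quad\beta_0=\pi .$$

Right movers carry a tilde and have the same zero modes. The wave function depends on the momentum $k$ and on the polarization vector $e$. The Virasoro operators and the modes of $\Theta=\Pi^2-1$ define the physical states [2]:

$$\big(k^2,\ \ k\cdot e,\ \ k\cdot\alpha_n,\ \ k\cdot\tilde\alpha_n,\ \ \Theta_{nl},\ \ L_n,\ \ \tilde L_n\big)\,\Psi=0,\qquad n,l=0,1,2,\dots\tag{1}$$

The ground level describes massless fields of all integer spins. The excited levels $N\ge1$ carry Wigner's continuous spin representations (CSR) [7].

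Savvidy argued in [2] that the first level is null, and conjectured that all excited levels are null. Antoniadis and Savvidy extended the argument to the second level and left the general case open [3]; see also [4]. Mourad quantized the same action with a different set of constraints, found the critical dimension 28 instead of 13 [5], and argued that all excited states of his system have zero norm [6].

The conjecture has a short counterexample. Let $D\ge5$ and choose a null vector $\bar k$ with $k\cdot\bar k=1$. Let $\Omega\neq0$ be a constant three-form orthogonal to $k$ and $\bar k$. Then

$$\Psi=\delta(e^2-1)\,\delta(k\cdot e)\,\exp(-i\bar k\cdot e)\ \Omega_{\mu\nu\rho}e^\rho\,\big(\alpha^\mu_{-1}\tilde\beta^\nu_{-1}-\beta^\mu_{-1}\tilde\alpha^\nu_{-1}\big)|0\rangle\tag{2}$$

solves all the equations (1) and has negative norm. We shall determine all the non-null states, and then find what must be added to (1) to remove them. There are three results.

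**A. The physical Fock space.** *Let $D\ge4$ and $N\ge1$. The physical states of level $N$, modulo null states, form the CSR with Casimir $W=N^2$ built on the finite-dimensional representation $S_N$ of $SO(D-3)$ defined in (13). This space is graded, $S_N=\bigoplus_pS_{N,p}$, where $2p$ is the number of oscillators. The scalar product is definite on $S_{N,p}$, with sign $(-1)^p$.*

**B. The signature.** *The norms on the excited levels are as follows.*

| | $N=1$ | $N=2$ | $N\ge3$ |
|---|---|---|---|
| $D=4$ | negative | null | null |
| $D=5,6$ | negative | positive | definite, sign $(-1)^N$ |
| $D\ge7$ | negative | positive | both signs |

*We have $S_N\neq0$ except in the two entries marked null. For $D\ge7$ the positive and negative parts $S_N^\pm$ both satisfy*

$$\log\dim S^\pm_N\sim4\pi\sqrt{\frac{cN}6}\quad(N\to\infty),\qquad c=2\Big\lfloor\frac{D-3}2\Big\rfloor-3 .\tag{3}$$

**C. The no-ghost theorem.** *Add to (1) the single equation*

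$$\Theta_{1,-r}\,\Psi=0,\qquad r\ge1 .\tag{4}$$

*The ground level is unchanged. All excited levels are null if and only if $r\ge r_0$, where*

$$r_0=1\quad(D=4),\qquad r_0=\max\Big(2,\Big\lfloor\frac{D-3}2\Big\rfloor\Big)\quad(D\ge5).\tag{5}$$

Equation (4) is a Fourier mode of the classical constraint $\Pi^2=1$. Neither this mode nor its adjoint appears in (1).

Two remarks fix the setting. First, as in [2,3], wave functions are defined on the surface $e^2=1$. Allowing derivatives of $\delta(e^2-1)$ could only add solutions, so it would not remove the ghosts. Second, several tools are borrowed. The nilpotent part of $\Theta_{00}$ and the grading by oscillator numbers were used in [6]. Solving the Virasoro conditions with a null vector is in the spirit of the standard no-ghost theorem [8]. The determinants used in Section 5 are familiar from the invariant theory of arc spaces [9].

In Section 2 we rewrite the space-time equations, and in Section 3 we solve them. Sections 4 and 5 treat the first level and the higher levels and prove B. Section 6 proves C. Section 7 identifies the representations of the little group and completes the proof of A.

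## 2. *Space-Time Equations and Their Algebra*

We work at a fixed momentum $k\ne0$ with $k^2=0$. Oscillator states are polynomials in the vectors

$$x_n=\alpha_{-n}/n,\qquad y_n=\beta_{-n}\qquad(n\ge1)$$

and in $\tilde x_n,\tilde y_n$. Then $\alpha_n=n\,\partial_{y_n}$ and $\beta_n=\partial_{x_n}$. The labels $A,B$ run over all left and right modes. The Fock product is fixed by $x_A^\dagger=\partial_{y_A}$ and $y_A^\dagger=\partial_{x_A}$. For $n\ge0$ put

$$E_n=\sum_{l\ge1}x_l\cdot\partial_{y_{l+n}},\qquad F_n=\sum_{l\ge1}y_l\cdot\partial_{x_{l+n}} .$$

In this notation the constraints of [2] are

$$\begin{aligned}
L_0&=k\cdot\pi+\Xi_L, &
L_n&=k\cdot\beta_n+\sum_{l\ne0,n}\alpha_{n-l}\cdot\beta_l+\pi\cdot\alpha_n,\\
\Theta_{00}&=e^2-1+\tfrac12(E_0+\tilde E_0), &
\Theta_{n0}&=\frac in\,e\cdot\alpha_n+\frac12E_n-\frac14\sum_{l=1}^{n-1}\frac{\alpha_{n-l}\cdot\alpha_l}{(n-l)l},
\end{aligned}\tag{6}$$

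for $n\ge1$, with the same formulas for $\tilde L_0,\tilde L_n,\Theta_{0n}$. The mixed modes are $\Theta_{nl}=-\alpha_n\cdot\tilde\alpha_l/2nl$ for $n,l\ne0$. The operator $\Xi_L$ is the left level and $\pi=-i\partial/\partial e$.

The wave functions are

$$\Psi=\delta(e^2-1)\,\delta(k\cdot e)\,\varphi(e).\tag{7}$$

Here $\varphi$ is a smooth function on the cylinder $\mathcal C=\{e^2=1,\ k\cdot e=0\}$, with values in finitely many oscillator levels. All constraints are homogeneous in the levels, so each level can be treated separately. The equations $L_0\Psi=\tilde L_0\Psi=0$ say that the left and right levels are equal, say to $N$, and that

$$\varphi(e+tk)=\exp(-iNt)\,\varphi(e).\tag{8}$$

The scalar product on level $N$ is the Fock product $\langle\varphi(e),\varphi'(e)\rangle$ integrated over the sphere $\mathcal C/\mathbb Rk=S^{D-3}$. Different levels are orthogonal. A physical state is *null* if it is orthogonal to all physical states.

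We treat the system (1) and its extension by (4) together, writing $r=0$ when (4) is absent. Let $\mathcal A$ be the linear span of the following commuting operators, with $m,n\ge1$:

$$\begin{aligned}
&e^2-1,\quad k\cdot e,\quad k\cdot\alpha_n,\quad e\cdot\alpha_n,\quad k\cdot\tilde\alpha_n,\quad e\cdot\tilde\alpha_n;\\
&\alpha_m\cdot\alpha_n,\quad\alpha_m\cdot\tilde\alpha_n,\quad\tilde\alpha_m\cdot\tilde\alpha_n;\\
&E_0+\tilde E_0,\quad E_n,\quad\tilde E_n;\qquad\alpha_n\cdot\tilde\alpha_{-l}\quad(1\le l\le r).
\end{aligned}\tag{9}$$

The basic commutators are $[L_m,e]=-i\alpha_m$ and $[L_m,\alpha_l]=-l\alpha_{m+l}$. They give

$$\begin{aligned}
{}[L_m,e^2]&=-2i\,e\cdot\alpha_m,\\
[L_m,e\cdot\alpha_n]&=-i\,\alpha_m\cdot\alpha_n-n\,e\cdot\alpha_{m+n},\\
[L_m,E_n]&=-(m+n)E_{m+n}+\sum_{l=1}^m\frac{\alpha_{m-l}\cdot\alpha_{n+l}}{n+l}\qquad(n\ge0),\\
[L_m,\alpha_n\cdot\tilde\alpha_{-l}]&=-n\,\alpha_{m+n}\cdot\tilde\alpha_{-l},\\
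[\tilde L_m,\alpha_n\cdot\tilde\alpha_{-l}]&=l\,\alpha_n\cdot\tilde\alpha_{m-l}.
\end{aligned}\tag{10}$$

The remaining commutators are immediate. Together they show that $[L_m,\mathcal A]$ and $[\tilde L_m,\mathcal A]$ lie in $\mathcal A$ for $m\ge1$.

*A wave function (7) is physical if and only if it is annihilated by $\mathcal A$ and by all $L_n,\tilde L_n$ with $n\ge0$.*

These conditions are sufficient, because all the required modes of $\Theta$ lie in $\mathcal A$. Conversely, let $\Psi$ be physical. Since $(e^2-1)\Psi=0$, the first two lines of (10) give $e\cdot\alpha_n\Psi=0$ and $\alpha_m\cdot\alpha_n\Psi=0$. The same holds for the right movers. The equations $\Theta_{nl}\Psi=0$ then reduce to the conditions involving $E_n$, $\tilde E_n$ and $\alpha_m\cdot\tilde\alpha_n$ in (9). Finally, the last two lines of (10) generate all $\alpha_n\cdot\tilde\alpha_{-l}$ with $l\le r$ from (4). In particular, the relative coefficients of the terms in $\Theta_{00}$ and $\Theta_{n0}$ drop out of the problem.

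Fix $N$. Let $\mathcal B$ be the space of wave functions (7), of arbitrary oscillator levels, which obey (8) and are annihilated by $\mathcal A$. *The operators $L_m,\tilde L_m$ with $m\ge1$ preserve $\mathcal B$.* Indeed, only the term $\pi\cdot\alpha_m$ of $L_m$ differentiates the delta functions. Their derivatives are multiplied by $e\cdot\alpha_m\varphi$ and $k\cdot\alpha_m\varphi$, which vanish on $\mathcal C$. So $L_m\Psi$ again has the form (7). It obeys (8) because $L_m$ commutes with $k\cdot\pi$, and it is annihilated by $\mathcal A$ because $[L_m,\mathcal A]\subset\mathcal A$.

## 3. *Physical Fock Space*

The operators

$$\mathsf E=E_0+\tilde E_0,\qquad\mathsf F=F_0+\tilde F_0,\qquad\mathsf H=\sum_A\big(x_A\cdot\partial_{x_A}-y_A\cdot\partial_{y_A}\big)$$

generate an algebra $sl(2)$ under which each pair $(x_A,y_A)$ is a doublet. Its representation on every oscillator level is finite-dimensional. We call the eigenvalue of $\mathsf H$ the *weight*. All the operators (9) have definite weight, so $\mathcal B$ is graded by weight.

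### The Virasoro conditions

Write $L_A$ for $L_n$ or $\tilde L_n$ with $n\ge1$. The three terms of $L_n$ in (6) have weights $-1$, $0$ and $1$, so each of them preserves $\mathcal B$. The term of weight $-1$ is $b_A=k\cdot\partial_{x_A}$.

Put $a_A=\bar k\cdot x_A$. These operators commute with $\mathcal A$, so they also preserve $\mathcal B$, and $[b_A,a_B]=\delta_{AB}$. We regard states as polynomials in the $a_A$ with coefficients annihilated by all $b_A$. Setting $a_A=0$ preserves $\mathcal B$, since by Taylor's formula this operation is a polynomial in $a$ and $b$ on each level.

*Setting all $a_A=0$ maps the physical states of level $N$ bijectively onto the states $\chi\in\mathcal B$ of level $(N,N)$ with $b_A\chi=0$. If $\chi$ has definite weight, the corresponding physical state is $\chi$ plus terms of higher weight.*

The lowest-weight component of a physical state is annihilated by all $b_A$, so it survives when $a_A=0$. This proves injectivity.

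For surjectivity we construct the state weight by weight. Suppose that $\Psi'\in\mathcal B$ has level $(N,N)$ and that every $L_A\Psi'$ contains only weights $\ge j$. This holds for $\Psi'=\chi$ when $j$ is the weight of $\chi$. Let $R_A$ be the component of weight $j$ in $L_A\Psi'$.

The commutator $[L_A,L_B]$ is a multiple of another $L_C$, so $[L_A,L_B]\Psi'$ has no component of weight $j-1$. Therefore $b_AR_B=b_BR_A$. With $\mathcal N=\sum_Aa_Ab_A$, the degree in $a$, put

$$Y=-\mathcal N^{-1}\sum_Aa_AR_A .$$

This state lies in $\mathcal B$, has level $(N,N)$ and weight $j+1$, and vanishes at $a=0$. From $b_A\sum_Ba_BR_B=(1+\mathcal N)R_A$ we get $b_AY=-R_A$. Hence every $L_A(\Psi'+Y)$ contains only weights $\ge j+1$. Weights do not exceed $2N$, so the process ends with a physical state.

### The norm

A physical wave function satisfies $\mathsf E\varphi=0$. Its components are therefore highest weight vectors of $sl(2)$:

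$$\varphi=\varphi_0+\varphi_1+\varphi_2+\dots,$$

where the subscript is the weight. Since $\mathsf H^\dagger=-\mathsf H$, the Fock product pairs weight $j$ only with weight $-j$. Thus

$$\langle\varphi,\varphi'\rangle=\langle\varphi_0,\varphi'_0\rangle .\tag{11}$$

The component $\varphi_0$ is a highest weight vector of weight zero, so *it is a singlet*. It is annihilated by $k\cdot\partial_{y_A}$ and $e\cdot\partial_{y_A}$. Commuting these operators with $\mathsf F$ shows that it is also annihilated by $k\cdot\partial_{x_A}$ and $e\cdot\partial_{x_A}$. Hence $\varphi_0(e)$ is a polynomial in the variables $u\cdot x_A$ and $u\cdot y_A$, with $u$ orthogonal to $k$ and $e$.

The Fock product of such polynomials involves only the scalar products $u\cdot u'$. It is therefore unchanged if we set $k\cdot x_A=k\cdot y_A=0$. This gives a polynomial $f(e)$ in oscillators which belong to the Euclidean space

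$$V=V_e=\{k,e\}^\perp/\mathbb Rk,\qquad d=\dim V=D-3 .\tag{12}$$

The operators in the last two lines of (9) commute with this projection. So $f(e)$ belongs to the space $S_N^{(r)}$ of polynomials in $V$-valued oscillators which have level $(N,N)$ and satisfy

$$\begin{aligned}
&\mathsf Hf=\mathsf Ef=0,\qquad E_nf=\tilde E_nf=0\quad(n\ge1),\\
&\partial_{y_A}\cdot\partial_{y_B}f=0\quad(\text{all }A,B),\\
&\tilde x_l\cdot\partial_{y_n}f=0\quad(n\ge1,\ 1\le l\le r).
\end{aligned}\tag{13}$$

We write $S_N=S_N^{(0)}$, for which the last line is absent.

Conversely, let $f(e)\in S_N^{(r)}$ be smooth in $e$ and obey (8). Identify $V_e$ with $\{k,\bar k,e\}^\perp$, which does not change under $e\to e+tk$. Then $f$ defines a state $\chi\in\mathcal B$ of weight zero with $b_A\chi=0$. By the construction above, $\chi$ is the weight-zero component of a physical state. Thus the map $\Psi\mapsto f$ is onto, and it preserves the scalar product.

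It remains to evaluate this product. The equations (13) are homogeneous, so $S_N^{(r)}$ is graded by the degree. A polynomial of weight zero has even degree $2p$, with $p$ factors of $x$ and $p$ factors of $y$.

Let $(\ ,\ )$ be the positive definite Fock product in which the adjoint of $x_A$ is $\partial_{x_A}$ and the adjoint of $y_A$ is $\partial_{y_A}$. Then $\langle f,f'\rangle=(f,Jf')$, where $J$ exchanges $x$ and $y$. A singlet is invariant under $(x,y)\to(y,-x)$, so

$$f'(y,x)=(-1)^pf'(y,-x)=(-1)^pf'(x,y).$$

Different degrees are orthogonal, and in degree $2p$

$$\langle f,f'\rangle=(-1)^p\,(f,f').\tag{14}$$

This form is nondegenerate. Therefore *a physical state is null exactly when $f=0$, and the physical states modulo null states are the smooth functions $f(e)\in S_N^{(r)}$ obeying (8).* For $N=0$ these are the scalar functions on $S^{D-3}$, which make up the ground level of [2].

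## 4. *First Excited Level, $N=1$*

For $r=0$ the general solution of (13) on the first level is

$$f=\omega_{ij}\,\big(x_1^i\tilde y_1^j-y_1^i\tilde x_1^j\big),\qquad\omega\in V\otimes V\ \text{arbitrary}.\tag{15}$$

Here $p=1$. *The first level has $(D-3)^2$ non-null components, and all of them are ghosts.*

The state (2) can also be checked without Section 3. Its polarization tensor $\omega_{\mu\nu}=\exp(-i\bar k\cdot e)\,\Omega_{\mu\nu\rho}e^\rho$ satisfies, on each index and for all $e$,

$$k^\mu\omega_{\mu\nu}=0,\qquad e^\mu\omega_{\mu\nu}=0,\qquad\frac{\partial\omega_{\mu\nu}}{\partial e_\mu}=0 .$$

These identities give all the equations (1) with a positive mode number. The phase gives the equations for $L_0$ and $\tilde L_0$. The relative minus sign in (2) gives the equation for $\Theta_{00}$. The Fock norm is $-2\,\omega^*_{\mu\nu}\omega^{\mu\nu}$, as in [2], and it is negative wherever $\omega\ne0$.

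The difference from [2,3] lies in one step. There the condition $e^\mu\omega_{\mu\nu}=0$ is applied to $D-2$ independent polarization vectors with the same tensor $\omega$, which forces $\omega_{\mu\nu}\propto k_\mu k_\nu$. But $\omega$ is a function of $e$. The constraint makes it orthogonal only to the vector at which it is evaluated, and $D-3$ directions remain.

The ghost (2) survives even if one imposes all modes $\Theta_{nl}$ of non-negative frequency, $n+l\ge0$. The only new operators which can act on it are $\alpha_1\cdot\tilde\alpha_{-1}$ and $\alpha_{-1}\cdot\tilde\alpha_1$. They annihilate it because $\omega$ is antisymmetric.

Singlets are also what is missed in [6]. That paper shows correctly that the nilpotent part of the zero-mode constraint has only the eigenvalue zero. It then concludes that the kernel contains only one type of oscillator, which (15) contradicts. In the system of [6] the left and right movers are confined to complementary transverse blocks. Let $M,M'$ be nonzero constant antisymmetric matrices on these blocks, and take $\omega_{\mu\nu}=(Me)_\mu(M'e)_\nu$, times the phase required by $L_0$. This tensor is transverse and divergence-free on both indices. The corresponding level-one state solves the matter conditions (53)–(55) of [6] and their counterparts for the other chirality, and its norm is not zero.

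## 5. *Higher Levels, $N\ge2$*

Collect the left oscillators in the $i$-th direction of $V$ into a formal curve in $\mathbb C^2$:

$$v^i(t)=\big(x^i(t),y^i(t)\big)=\sum_{n\ge1}(x^i_n,y^i_n)\,t^{n-1}.$$

Do the same for the right oscillators. Let $G$ be the group of matrices $g(t)\in SL(2,\mathbb C[[t]])$ with $g(0)=1$. It acts on all the curves of one chirality at once and leaves the lowest modes fixed. Its Lie algebra is spanned by the $E_n$ with $n\ge1$ and their repeated commutators with $\mathsf F$, among them the $F_n$.

The first line of (13) therefore says that $f$ is invariant under $G$ acting on the left curves, under $G$ acting on the right curves, and under constant $SL(2)$ acting on both. We call such polynomials *invariants*.

We shall use the following fact repeatedly. *If $v(0)\ne0$, an element of $G$ takes the curve $v(t)$ to the constant curve $v(0)$.* To see this, complete $v(t)$ to a matrix $g(t)$ of determinant one with first column $v(t)$, and act with $g(0)g(t)^{-1}$.

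### Traces

Let $f\in S_N$. Commuting $\partial_{y_A}\cdot\partial_{y_B}$ with $\mathsf F$ once and twice shows that $T_{AB}=\partial_{x_A}\cdot\partial_{y_B}f$ is antisymmetric in $A,B$ and that $\partial_{x_A}\cdot\partial_{x_B}f=0$.

For two left modes $m,n$, the commutator with $F_j$ gives $T_{m+j,n}=T_{m,n+j}$. So $T_{mn}$ depends only on $m+n$, and being antisymmetric it vanishes. The same holds for two right modes. For one left and one right mode, the commutators with $F_j$ and $\tilde F_j$ show that $T_{AB}=0$ unless both mode numbers equal one. The only trace which can survive is thus

$$\Delta f,\qquad\Delta=\partial_{x_1}\cdot\partial_{\tilde y_1}-\partial_{y_1}\cdot\partial_{\tilde x_1}.$$

The operator $\Delta$ commutes with $sl(2)$. Its commutators with $E_n$ and $\tilde E_n$ are of the form $\pm\partial_{y_A}\cdot\partial_{y_B}$. Hence there is an exact sequence

$$0\to\mathcal H_{N,p}\to S_{N,p}\xrightarrow{\ \Delta\ }S_{N-1,p-1},\tag{16}$$

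where $\mathcal H_{N,p}$ consists of the completely traceless invariants.

We now use Weyl's decomposition of traceless tensors [10]. For any space $U$, the traceless part of $\mathrm{Sym}(V\otimes U)=\bigoplus_\lambda\mathbb S_\lambda V\otimes\mathbb S_\lambda U$ is $\bigoplus_\lambda[\lambda]\otimes\mathbb S_\lambda U$. Here $\mathbb S_\lambda$ is the Schur functor and $[\lambda]$ is the irreducible representation of $O(d)$. The second sum runs over the Young diagrams whose first two columns contain at most $d$ boxes in total.

In our case $U$ is spanned by the labels $x_A,y_A$, and the groups $G$ and $SL(2)$ act only on $U$. Therefore

$$\mathcal H_{N,p}=\bigoplus_{|\lambda|=2p}[\lambda]\otimes M_{\lambda,N},\tag{17}$$

with the same restriction on $\lambda$. The space $M_{\lambda,N}$ consists of the invariants of level $(N,N)$ in $\mathbb S_\lambda U$. Taking highest weight vectors of $GL(V)$ embeds it in the invariant polynomials of level $(N,N)$ which have degree $\lambda_i$ in the $i$-th direction.

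### Dimensions $D=4,5,6$

For $u\in V_{\mathbb C}$ put

$$s=(u\cdot x_1)(u\cdot\tilde y_1)-(u\cdot y_1)(u\cdot\tilde x_1).\tag{18}$$

For $D=4$ there is one curve of each chirality, so an invariant depends only on the lowest modes. The only singlet of level $(N,N)$ is then $s^N$. Taking $u=1$, we find $\partial_{y_1}^2s^N=N(N-1)\,\tilde x_1^2\,s^{N-2}$. Hence $S_N=0$ for $N\ge2$.

For $D\ge5$ we can choose $u\ne0$ with $u\cdot u=0$. Then $s^N$ is traceless and belongs to $S_{N,N}$. *So no level is null when $D\ge5$.*

For $D=5,6$ we have $d\le3$. The allowed diagrams with an even number of boxes are then $(\lambda_1)$ and $(\lambda_1,1)$. An element of $M_{\lambda,N}$ is therefore at most linear in the second direction and does not involve the third. Split it according to the chirality of its factor in the second direction. Each part is an invariant in which one chirality involves only a single curve.

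In that chirality the invariant depends only on the lowest mode, so it has degree $N$ and spin $N/2$. To form a singlet, the other chirality needs degree at least $N$. Its level is $N$, so its degree is exactly $N$. Thus $\mathcal H_{N,p}=0$ unless $p=N$. By induction in (16) the same is true of $S_{N,p}$, and the sign of the norm is $(-1)^N$.

### Dimensions $D\ge7$

On the second level, a term of left degree one is linear in $x_2,y_2$. It cannot be annihilated by both $E_1$ and $F_1$. The same holds on the right. Hence $p=2$, and the second level is positive.

Let $\nu=\lfloor d/2\rfloor\ge2$, so that $c=2\nu-3$. Choose independent vectors $u_1,\dots,u_\nu\in V_{\mathbb C}$ with $u_i\cdot u_j=0$ for all $i,j$. Every polynomial in the components of the oscillators along these vectors is traceless. Define $[ij]_m$ by

$$\big(u_i\cdot x(t)\big)\big(u_j\cdot y(t)\big)-\big(u_i\cdot y(t)\big)\big(u_j\cdot x(t)\big)=\sum_{m\ge2}[ij]_m\,t^{m-2},$$

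and define $\widetilde{[ij]}_m$ in the same way for the right movers. The coefficient $[ij]_m$ is an invariant of degree two and left level $m$. With $u=u_1$ in (18), for every $N\ge3$ we obtain

$$[12]_N\,\widetilde{[12]}_N\in S_{N,2},\qquad s\,[12]_{N-1}\,\widetilde{[12]}_{N-1}\in S_{N,3}.$$

By (14) the first state has positive norm and the second has negative norm. This completes the table in B.

We turn to the lower bound in (3). The coefficients of the $c$ series $[1j]$ with $2\le j\le\nu$ and $[2j]$ with $3\le j\le\nu$ are algebraically independent. Indeed, give the curves along $u_1$, $u_2$ and $u_j$ the values $(1,0)$, $(0,w)$ and $(w_j,w_j')$. The series become $w$, $w'_j$ and $-ww_j$, which can be prescribed freely as long as $w(0)\ne0$.

The number of monomials of level $N$ in these coefficients is the number $Q_c(N)$ of partitions of $N$ into parts $\ge2$ of $c$ colours. Multiply a left and a right monomial whose numbers of factors have the same parity. This gives at least $Q_c(N)^2/2$ independent states with even $p$. A further factor $s$ makes $p$ odd. Hence

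$$\dim S_N^+\ge\tfrac12Q_c(N)^2,\qquad\dim S_N^-\ge\tfrac12Q_c(N-1)^2.\tag{19}$$

Let $P_c(N)$ count all partitions with $c$ colours. It is classical that $\log P_c(N)\sim2\pi\sqrt{cN/6}$ [11]. The function $Q_c$ is non-decreasing for $N\ge2$, as one sees by increasing a largest part. Removing the parts equal to one then gives $Q_c(N)\le P_c(N)\le(N+1)^cQ_c(N)$. So $\log Q_c$ has the same asymptotics as $\log P_c$.

For the upper bound, note that every diagram in (17) has $\lambda_i\le1$ for $i>\nu$. Consider generic left curves, and use $G$ to make $v^1(t)$ constant. The transformations

$$v\to v+\epsilon(t)\,\det\big(v^1(0),v\big)\,v^1(0),\qquad\epsilon(0)=0,$$

belong to $G$ and preserve this condition. Generically $\det(v^1(0),v^2(0))\ne0$ and $x^1(0)\ne0$, so they can be used to make $x^2(t)$ constant as well. An invariant is therefore determined by its restriction to

$$x^1_n=y^1_n=x^2_n=0\qquad(n\ge2),$$

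together with the same conditions on the right.

In each chirality, the first $\nu$ directions now contain $c$ full towers of oscillators and three more variables of level one. The polynomial is at most linear in each of the other directions. It follows that

$$\dim M_{\lambda,N}\le(4N+1)^d\,(N+1)^6\,P_c(N)^2 .$$

The diagrams have at most $d$ rows and $2N$ boxes. Their number and the dimensions of the $[\lambda]$ are therefore bounded by powers of $N$. By (16) and (17), $\dim S_N$ is at most a power of $N$ times $P_c(N)^2$. Together with (19), this proves (3).

## 6. *Enhanced Constraints and the No-Ghost Theorem*

We now impose (4). It holds identically on the ground level, because $\alpha_1$ annihilates the vacuum. By Section 3, all excited levels are null exactly when $S_N^{(r)}=0$ for every $N\ge1$.

For $D=4$ the only candidate is $s$, on the first level. It is removed by every $r\ge1$, since $\tilde x_1\partial_{y_1}s=-\tilde x_1^2$. From now on $D\ge5$.

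### The case $r\ge r_0$

Here $r\ge2$ and $d\le2r+1$. Let $f\in S_N^{(r)}$. Commuting the last line of (13) twice with $\mathsf F$ gives

$$\tilde x_l\cdot\partial_{y_n}f=\tilde y_l\cdot\partial_{x_n}f=0\qquad(n\ge1,\ l\le r).\tag{20}$$

Commuting these two operators with $F_1$ and $E_1$ respectively gives

$$\tilde x_l\cdot\partial_{x_n}f=\tilde y_l\cdot\partial_{y_n}f=0\qquad(n\ge2,\ l\le r).$$

So $f$ is unchanged when any left oscillator with $n\ge2$ is shifted by a vector in the span $Z$ of $\tilde x_1,\tilde y_1,\dots,\tilde x_r,\tilde y_r$.

For generic right oscillators, $Z$ has codimension at most one in $V_{\mathbb C}$. If the codimension is one, the left oscillators modulo $Z$ form a single curve in $\mathbb C^2$, which can generically be made constant by $G$. In either case all left oscillators with $n\ge2$ then lie in $Z$ and can be shifted to zero. None of these operations changes $x_1$ or $y_1$. Thus $f$ depends on the left oscillators only through $x_1$ and $y_1$, and

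$$\deg x_1+\deg y_1=N .$$

For any two vector variables $X$ and $X'$, the operator $X\cdot\partial_{X'}$ is the raising operator of an $sl(2)$ with weight $\deg X-\deg X'$. Every monomial of a polynomial in its kernel therefore has $\deg X\ge\deg X'$. By (20), every monomial of $f$ satisfies

$$\deg\tilde x_l\ge\deg y_1,\qquad\deg\tilde y_l\ge\deg x_1\qquad(1\le l\le r).$$

Its right level is thus at least

$$\sum_{l=1}^rl\,\big(\deg\tilde x_l+\deg\tilde y_l\big)\ \ge\ \frac{r(r+1)}2\,N\ \ge\ 3N .$$

For $N\ge1$ this contradicts level matching, so $f=0$. *All excited levels are null.*

### The case $r<r_0$

For $r=1$, the state (15) with antisymmetric $\omega\neq0$ belongs to $S_1^{(1)}$. In the remaining cases $d\ge2r+2$. Take a nonzero antisymmetric form $\Omega$ of rank $2r+2$ on $V$ and put

$$f=\sum_{\substack{m+n=r(r+1)\\ m,n\ge1}}\Omega\big(x_m,y_n,\tilde x_1,\tilde y_1,\dots,\tilde x_r,\tilde y_r\big).\tag{21}$$

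This polynomial is not zero, and both its levels equal $r(r+1)$.

It is an invariant. On the left it is a coefficient of $x(t)\wedge y(t)$, which is unchanged by $SL(2,\mathbb C[[t]])$. On the right this group acts on the first $r$ modes by block triangular matrices of determinant one.

All traces of $f$ vanish because $\Omega$ is antisymmetric. The operator $\tilde x_l\cdot\partial_{y_n}$ with $l\le r$ produces a repeated argument of $\Omega$, so it annihilates $f$. Therefore $f\in S^{(r)}_{r(r+1)}$, and its norm has the sign $(-1)^{r+1}$. This proves C.

In $D=13$ the threshold is $r_0=5$. For $r=4$ the state (21) is a ghost on level 20, and it also solves the equations with $r<4$. So *the 13-dimensional theory is ghost-free if and only if $r\ge5$.*

For $r\ge D$ there is a proof which does not use the form (7) of the wave functions. By (10), a physical state satisfies $\tilde\alpha_{-l}\cdot\alpha_n\Psi=0$ for $l=1,\dots,D$. The determinant of the matrix $\tilde\alpha^\mu_{-l}$ is a nonzero polynomial, so $\alpha_n^\mu\Psi=0$ for all $n\ge1$. The left sector then contains only the oscillators $\alpha_{-n}$. The Fock product of any two such excited states vanishes.

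## 7. *Representations of the Little Group $E(D-2)$*

The map $\Psi\mapsto f$ of Section 3 does not involve $\bar k$, so it commutes with the little group of $k$.

A translation of this group, with transverse parameter $q$, acts on vectors orthogonal to $k$ by $u\to u+(q\cdot u)k$. It acts trivially on $V_e$ and moves $e$ along the cylinder $\mathcal C$. By (8), it multiplies $f(e)$ by $\exp(iNq\cdot e)$. The translation generators therefore have eigenvalues $Ne^i$, and the Casimir operator is $W=N^2$.

The rotations $SO(D-2)$ act transitively on the sphere $S^{D-3}$. The stabilizer $SO(D-3)$ of a point acts on the space $S_N$ over that point. For $N\ge1$ this is the induced representation which defines a CSR in $D$ dimensions [7], with one irreducible CSR for each irreducible component of $S_N$. Together with (14), this completes the proof of A.

In $D=13$, for example, the first level consists of three ghost CSR of $E(11)$. They are built on the representations $\mathbf{54}$, $\mathbf{45}$ and $\mathbf 1$ of $SO(10)$.

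An intercept $a$ in $L_0$ and $\tilde L_0$ would replace $N$ by $N-a$ in (8) and in the Casimir operator. It would not change the spaces $S_N^{(r)}$ or the signs of the norms.

## 8. *Conclusion*

The equations (1) do not give a ghost-free theory in any dimension $D\ge4$. The constraint $\Theta_{00}$ forces physical states to be highest weight vectors of $sl(2)$. Those of positive weight are null, but the transverse singlets are not. In the critical dimension $D=13$ of [1,2] they occur on every level, with both signs of the norm from the third level on.

The spectrum proposed in [2], with massless higher spin fields on the ground level and only null states above it, is correct once the mixed mode $\Theta_{1,-r}$ with $r\ge r_0$ is added.

We have given $S_N$ as the solution space of the finite linear system (13), and determined which signs occur and how fast it grows. We have not found a closed formula for its $SO(D-3)$ multiplicities. We have also not studied whether interactions can respect the constraint (4).
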